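# A proof by symmetry of Ward's theorem on spherical Fukaya categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward constructed a Weinstein eight-manifold whose integral wrapped Floer algebra does not lift to the sphere spectrum. Her proof uses the isomorphism between wrapped Floer homology and twisted loop space homology, and the invariance theorem for subcritical handles. We give a short proof that uses neither. An involution of $\mathbb{CP}^2$ acts with square $-1$ on a cyclic Floer group, and the torsion needed for the obstruction comes from the fact that $-1$ is not a square modulo $4$.

## 1. Introduction

**Theorem (Ward [W, Theorem 1.1]).** *There is a Weinstein eight-manifold $M\simeq S^4$ containing a cylindrical Lagrangian $L\cong\mathbb R^4$ with the following properties.*

1. *For any brane structure on $L$, there is no unital $E_1$-ring spectrum $A$ with an equivalence $H\mathbb Z\otimes_{\mathbb S}A\simeq CW^*(L,L;\mathbb Z)$ of $E_1$-algebras over $H\mathbb Z$.*
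2. *$L$ generates the integral wrapped Fukaya category $\mathcal W(M)$.*

### The known proof

As far as I know, Ward's is the only proof in the literature. She attaches a subcritical handle to $T^*\mathbb{CP}^2$ and takes $L$ to be a cotangent fibre. She then computes $HW^*(L,L)$ from three inputs:

- invariance of wrapped Floer cohomology under subcritical handle attachment [GPS2, Corollary 1.29];
- Abouzaid's equivalence $CW^*(L,L)\simeq C_{-*}(\Omega\mathbb{CP}^2;\kappa)$, where $\kappa$ is the local system transgressed from $w_2$ [Ab];
- the splitting $\Omega\mathbb{CP}^2\simeq S^1\times\Omega S^5$, with a computation of its twisted homology.

The classical obstruction to a multiplication on the mod 2 Moore spectrum [Ba] finishes her argument.

The main difficulty lies in the second input. It rests on the Abbondandolo–Schwarz isomorphism [AbS] and on an analysis of orientations of moduli spaces of half-strips, which produces $\kappa$. The need for this twist was discovered by Kragh. Seidel [S2] confirmed it by showing that $SH^*(T^*\mathbb{CP}^2)$ vanishes in characteristic different from $2$.

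### What is new

The proof below removes all three inputs.

The first is replaced by general position: we place $L$ so that its wrapping never meets the handle (Lemma 1).

The other two are replaced by three observations (Proposition 2). In low degrees the Floer complex is $\mathbb Z\xrightarrow{m}\mathbb Z$, because only two geodesics have small index. The integer $m$ is even, because $L$ meets the zero section once. It is not divisible by $4$, because an involution acts on $\mathbb Z/m$ with square $-1$. No loop space appears, and we never determine a moduli space or the sign of a holomorphic curve.

The example and the concluding use of Steenrod squares are Ward's. Actions of symmetries on Floer groups through lifts to Pin structures are standard [S1, §14], [CH], [T]. The comparison of lifts at two fixed points is modelled on Atiyah and Bott's treatment of involutions of spin manifolds [AB, §8]. Mod 2 Floer complexes of these cotangent fibres were studied in [FS].

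### Conventions

We write $HW_j=HW^{-j}$, with integer coefficients and background class zero unless stated otherwise. We use the foundations of wrapped Floer homology: it is canonically independent of Floer data, is invariant under isotopies of cylindrical branes, and has a unital product. It can be computed either as a direct limit over wrappings [GPS1, §3] or from the chords of a Hamiltonian that is quadratic at infinity [Ab, §3]. Other cited facts are stated where they are used.

## 2. The example

Give $Q=\mathbb{CP}^2$ the Fubini–Study metric in which geodesics close up at length $\pi$. Write $F_x=T_x^*Q$, and let $D_r\subset T^*Q$ be the disc bundle of radius $r$. The Reeb flow on the contact manifold $(Y,\xi)=\partial D_1$ is the geodesic flow, so it is periodic.

**The attaching sphere.** The $S^3$-bundle $Y\to Q$ has a section over $\mathbb{CP}^1=S^2$. Since $c_1(\xi)=0$, the pullback of $\xi$ to $S^2$ is isomorphic to $(TS^2\otimes\mathbb C)\oplus\mathbb C$.

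Gromov's $h$-principle says that, below the Legendrian dimension, a map $N\to Y$ covered by a complex bundle injection $TN\otimes\mathbb C\to\xi$ is homotopic to an isotropic embedding [CE, Chapter 7]. So the section is homotopic to an embedded isotropic sphere $S$. Its symplectic normal bundle has $c_1=0$ and is therefore trivial. Hence a Weinstein $3$-handle can be attached along $S$, within any given neighbourhood of $S$ [We].

**The Lagrangian.** The Reeb orbits through $S$ project to the image of a smooth map $S^2\times S^1\to Q$. As $\dim Q=4$, there is a point $p$ outside this image. Put $L=F_p$. The union $K$ of the Reeb orbits through $L\cap Y$ is then compact and disjoint from $S$.

Attach the handle to $D_1$ away from $K$, and let $M$ be the completion. Then
$$M\simeq \mathbb{CP}^2\cup_{\mathbb{CP}^1}e^3\simeq S^4 .$$
The Liouville flow extends the inclusion of $D_1$ to an open embedding $T^*Q\subset M$, under which $L$ is a properly embedded cylindrical $\mathbb R^4$.

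**Brane structures.** Since $M\simeq S^4$, its grading is unique and its only background class is zero. The grading restricts to the standard one on the simply connected manifold $T^*Q$. Since $L$ is contractible, its brane structure is unique up to isomorphism and shift. Thus $HW_*(L,L)$ does not depend on any choice.

**Proof of part (2).** Take a Morse function on $Q$ whose only local maximum is $p$. The standard exact perturbation of the Liouville form [CE, Example 11.12], cut off inside $D_1$, gives $D_1$ one Weinstein handle for each critical point. The only handle of index four has cocore $L\cap D_1$. The added handle has index three, so $L$ is the only critical cocore of $M$. The critical cocores of a Weinstein manifold, when properly embedded, generate its wrapped Fukaya category ([GPS2, Theorem 1.13]; see also [CDGG]). ∎

This generation theorem is not used again.

**Lemma 1.** *The groups $HW_*(L,L)$ are the same in $M$ as in $T^*Q$.*

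*Proof.* In either manifold they are the direct limit of $HF_*(L^t,L)$, where $L^t$ is obtained by wrapping the end of $L$ along the Reeb flow for time $t$ and perturbing slightly. The two Reeb flows agree near $K$ and never carry $L\cap Y$ out of $K$. So the same Lagrangians $L^t\subset T^*Q\subset M$ serve in both manifolds. We take a cofinal sequence of them that are conical and mutually disjoint outside $D_2$.

Choose almost complex structures on the two manifolds that agree on $D_3$ and are of contact type near $\partial D_3$. By the integrated maximum principle [AS, Lemma 7.2], a holomorphic polygon with corners inside $D_3$, and with boundary on Lagrangians that are conical outside $D_2$, stays in $D_3$. So the strips defining the groups, and the triangles defining the maps between them, are the same in both manifolds. ∎

## 3. The Floer groups in low degrees

**Proposition 2.** *We have $HW_0(L,L)\cong\mathbb Z/m$ with $m\equiv2\pmod 4$, and $HW_j(L,L)=0$ for all other $j\le2$.*

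*Proof.* By Lemma 1 we may work in $T^*Q$. All fibres are isotopic as cylindrical branes, so $HW_*(L,L)\cong HW_*(F_x,F_y)$ for any $x,y\in Q$. We use a different pair in each step.

**Step 1: two generators.** Take $x$ and $y$ at distance $d\in(0,\pi/2)$. The chords of the kinetic energy Hamiltonian from $F_x$ to $F_y$ are the geodesics from $x$ to $y$. The degree of a chord is the Morse index of the geodesic, that is, its number of conjugate points counted with multiplicity [D].

These geodesics all run along the unique closed geodesic through $x$ and $y$. There is one of each length
$$d,\quad \pi-d,\quad \pi+d,\quad 2\pi-d,\quad\dots$$
Conjugate points occur at the multiples of $\pi/2$. The first has multiplicity $1$ and the second has multiplicity $3$. So the chords are nondegenerate, the first two have degrees $0$ and $1$, and the rest have degree at least $4$.

In degrees at most $3$, the Floer complex is therefore
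$$\mathbb Z\xrightarrow{\ m\ }\mathbb Z\qquad\text{(degrees $1$ and $0$)}$$
for some integer $m\geq 0$. It remains to show that $m\equiv 2\pmod 4$.

**Step 2: $m$ is even.** Take $x=y$ and use $\mathbb F_2$ coefficients, for which no Pin structures are needed. The zero section meets $F_x$ transversely in one point, so its Floer homology with $F_x$ has rank one. This is a unital module over $HW_*(F_x,F_x;\mathbb F_2)$. Hence the unit in
$$HW_0(F_x,F_x;\mathbb F_2)\cong\mathbb F_2/m\mathbb F_2$$
is nonzero, and $m$ is even.

**Step 3: $m$ is not divisible by $4$.** We need one fact about signs, which comes directly from the definition of the Floer complex [S1, §§11–12].

> $(*)$ The deck transformation $-1$ of the Pin structure on one of the two Lagrangians acts on the Floer complex by $-1$.

Indeed, for each chord one takes a path of Lagrangian planes joining the two tangent spaces, compatibly with the gradings. A generator is then specified by two further choices. One is an orientation of the associated determinant line. The other is a Pin structure on the path, identified at its ends with the given Pin structures. Each choice has two possibilities, and changing either negates the generator. Applying the deck transformation at just one end changes the second choice. This gives $(*)$.

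Now consider the isometric involution
$$\sigma[z_0:z_1:z_2]=[-z_0:z_1:z_2]$$
and its fixed points $x=[1:0:0]$ and $y=[0:1:0]$. Its cotangent lift preserves the Liouville form, the fibres $F_x$ and $F_y$, and their standard gradings. It acts linearly on each of these fibres. A lift to the Pin structure $\mathbb R^4\times\mathrm{Pin}(4)$ of the fibre is thus given by an element of $\mathrm{Pin}(4)$ covering this linear map. In Clifford algebra notation we take the following lifts.

| Fibre | Action of $\sigma$ | Lift | Square of the lift |
|---|---|---|---|
| $F_x$ | $\mathrm{diag}(-1,-1,-1,-1)$ | $e_1e_2e_3e_4$ | $+1$ |
| $F_y$ | $\mathrm{diag}(-1,-1,1,1)$ | $e_1e_2$ | $-1$ |

With these lifts, $\sigma$ identifies the Floer complex for any regular Floer datum with the complex for the pushed-forward datum. Composing with the continuation map back gives a degree-preserving automorphism $T$ of $HW_*(F_x,F_y)$. The datum need not be $\sigma$-invariant.

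Pushing forward commutes with continuation. So $T^2$ is induced by $\sigma^2=\mathrm{id}$ together with the squares of the two lifts, which are $+1$ and $-1$. By $(*)$,
$$T^2=-1 .$$
On the cyclic group $HW_0(F_x,F_y)\cong\mathbb Z/m$, the map $T$ is multiplication by some integer $k$. Hence $m$ divides $k^2+1$, which is never divisible by $4$. ∎

## 4. Proof of part (1)

Suppose that $A$ exists, with multiplication $\mu\colon A\wedge A\to A$. Then $H_*(A;\mathbb Z)\cong HW_*(L,L)$.

By Proposition 2 and the universal coefficient theorem, the mod 2 cohomology of $A$ in degrees at most $2$ has a basis consisting of a class $u$ of degree $0$ and a class $v$ of degree $1$. In particular $\mathrm{Sq}^2u=0$. Since $m\equiv2\pmod4$, the homomorphism $u\colon\mathbb Z/m\to\mathbb Z/2$ does not lift to $\mathbb Z/4$. So its Bockstein is nonzero, that is, $\mathrm{Sq}^1u=v$.

By the Künneth theorem, $H^0(A\wedge A;\mathbb F_2)$ is spanned by $u\times u$. The unit of $A$ gives a right inverse to $\mu$, so $\mu^*$ is injective and $\mu^*u=u\times u$. The Cartan formula now gives
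$$0=\mu^*\mathrm{Sq}^2u=\mathrm{Sq}^2(u\times u)=v\times v\ne0,$$
a contradiction. No connectivity or finiteness assumption on $A$ was used. ∎

**Remark.** Step 3 shows why the handle is needed. On $T^*Q$ one may also use the background class $w_2(Q)$, for which the Floer algebra of a fibre does lift to the sphere spectrum [W, §1.1]. The Pin structures then live on $TF_x\oplus T_xQ$ and $TF_y\oplus T_yQ$. Both lifts of $\sigma$ square to $+1$, and Step 3 imposes no constraint. Attaching the handle removes this choice of background class.
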